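\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Exact Complexity and Null Modes of Vector Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $m\ge2$ and every $0<T<T_c$, we prove that the Bray-Moore saddle point gives the annealed complexity of the isotropic Thouless-Anderson-Palmer (TAP) solutions of the $m$-vector Sherrington-Kirkpatrick model. The modulus of the determinant is kept and no stability condition is assumed. An exact sum rule shows that the band of Hessian eigenvalues is gapped. In the thermodynamic limit there are exactly $1+m(m-1)/2$ null eigenvalues and no negative ones, which corrects the reported number $m$ when $m\ge3$. Minima and index-one saddles each carry the full complexity. It is positive, grows strictly on cooling, and vanishes at $T_c=1$ as $8m(1-T)^6/[3(m+2)^3]$.
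\end{abstract}

\maketitle

The complexity of a mean-field spin glass is the exponential growth rate of the number of solutions of its Thouless-Anderson-Palmer (TAP) equations \cite{TAP}. Bray and Moore (BM) computed it for the Ising Sherrington-Kirkpatrick (SK) model \cite{BM80}. Their calculation drops the modulus of a determinant, and uses a branch of that determinant which is valid only if Plefka's parameter $x_p$ \cite{Plefka} is non-negative \cite{CLPR}. The Hessian of the states counted has a positive band and one isolated null eigenvalue \cite{ABM}, which Parisi and Rizzo derived from broken supersymmetry \cite{PR}. Replica calculations extend this picture to the quenched count \cite{MLC,DL}. Rigorous work on Ising spins includes an upper bound on the complexity \cite{FMM}, the asymptotics of the determinant on both branches \cite{BCG}, and counts for a generalized TAP functional \cite{Boursier}.

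Less is known for vector spins. BM extended their formula to $m$ components, with a single scalar overlap as order parameter \cite{BM81}. Yeo and Moore (YM) solved the saddle point equations numerically for $m=2$ and $3$ \cite{YM}. They found a very small gap below the band and verified numerically that the isolated eigenvalue vanishes. They concluded that the Hessian has exactly $m$ null eigenvalues. We know of no proof of the formula or of the gap for any $m\ge2$ at $0<T<T_c$.

Here we prove both, for all $m\ge2$ and throughout the spin glass phase, for the statistically isotropic solutions that a scalar overlap describes. The main step is a set of integrations by parts. They exclude the second branch of the determinant and express $x_p$ as a mean square. We then find all the null modes. There are $1+m(m-1)/2$ of them, so the Heisenberg spin glass has four rather than three.

The Hamiltonian is ${\cal H}=-\frac m2\sum_{ij}J_{ij}{\bf S}_i\cdot{\bf S}_j$, with $N$ unit vectors ${\bf S}_i\in\mathbb R^m$. The $J_{ij}=J_{ji}$ are independent centered Gaussians of variance $(1+\delta_{ij})/N$, and $T_c=1$. Set $\beta=1/T$, $b=m\beta$ and $\kappa=m\beta^2$. We write $b$ times the local field as ${\bf y}_i=r_i{\bf n}_i$, with $|{\bf n}_i|=1$. The magnetization is ${\bf m}_i=L(r_i){\bf n}_i$, where $L=I_{m/2}/I_{m/2-1}$. If $M$ and $Y$ are the $N\times m$ matrices with rows ${\bf m}_i$ and ${\bf y}_i$, the TAP equations of Refs.~\cite{BM81,YM} read
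\begin{equation}
bJM=Y+aM,\qquad a=\kappa(1-q),\qquad q=\frac1N\sum_i{\bf m}_i^2 .\label{tap}
\end{equation}
The Hessian of $\beta F_{\rm TAP}$, which is $m$ times the matrix used by YM, is
\begin{equation}
A=C^{-1}+a-bJ-\frac{2\kappa}N\,M\,(M,\cdot\,).
\end{equation}
The matrix $C$ is block diagonal with blocks $\partial{\bf m}_i/\partial{\bf y}_i$. Each block has one longitudinal eigenvalue $c_l=L'>0$ and $m-1$ transverse eigenvalues $c_t=L/r$. Bessel's equation gives
\begin{equation}
\tr C=c_l+(m-1)c_t=1-L^2 .\label{ric}
\end{equation}

Let $\mu_N$ be the empirical law of the ${\bf y}_i$. We call a solution \emph{isotropic} if $\mu_N$ is within Wasserstein-1 distance $1/\ln N$ of its average over $O(m)$. Let $N_S$ be the number of $O(m)$ orbits of isotropic solutions with $q\ge q_0$. Here $q_0>0$ is any sufficiently small constant, which removes the paramagnet. With $s=\kappa q$, the BM expression for the complexity is
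\begin{equation}
-\Lambda q-(1-q)\Delta-\frac{\Delta^2}{2\kappa}
+\ln\int\frac{d^my}{(2\pi s)^{m/2}}\exp\Big[\Lambda L^2-\frac{(r-\Delta L)^2}{2s}\Big].\label{BM}
\end{equation}
Our $\Lambda$ and $\Delta$ are $m$ times those of YM. By a \emph{saddle point} we mean a stationary point of (\ref{BM}) in $(q,\Lambda,\Delta)$ with $q>0$ and $\Delta>0$. Averages at a saddle point are taken with the integrand of (\ref{BM}) as weight. For all $m\ge2$ and $0<T<1$ we prove the following.

(A) Saddle points exist, and (\ref{BM}) has a largest value $\Sigma(T)$ among them. It is positive and strictly decreasing in $T$, and $N^{-1}\ln\av{N_S}_J\to\Sigma(T)$. The limit is the same if only minima, or only solutions of index one, are counted.

(B) At every saddle point $K=2s\Lambda/\Delta-\Delta$ is positive and, with $v=c_l(r+KL)$,
\begin{equation}
x_p\equiv1-\kappa\av{\tr C^2}=\frac{\Delta}{Kq}\av{(v-L)^2}>0 .\label{sum}
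\end{equation}

(C) Put $k=m(m-1)/2$. There is $\gamma>0$ such that, for every $\epsilon\in(0,\gamma)$, the Hessian has exactly $k+1$ eigenvalues in $[-\epsilon,\epsilon]$ and all others above $\gamma$, except for solutions that contribute an exponentially small fraction of $\av{N_S}_J$.

(D) As $t=1-T\to0$, at any saddle point that attains $\Sigma$,
\begin{equation}
\Sigma\sim\frac{8m\,t^6}{3(m+2)^3},\qquad x_p\sim\frac{8\,t^3}{(m+2)^2}.\label{crit}
\end{equation}
Formally setting $m=1$ gives the BM law $\Sigma\sim8t^6/81$ \cite{BM80}.

\medskip
We first reduce the count to a variational problem. The orbits of rank-$m$ matrices $M$ form a manifold with tangent space $\{V:M^TV\text{ symmetric}\}$. On this space $JM$ is a nondegenerate Gaussian vector. At a solution, $A$ annihilates the $k$ rotations $M\Omega$, $\Omega^T=-\Omega$. If $\Pi$ projects onto them, the Hessian on the manifold has determinant $\det(A+\Pi)$. The orbits we count have volume $N^{O(1)}$, so the Kac-Rice formula \cite{AW} gives
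\begin{equation}
\av{N_S}_J=N^{O(1)}\!\int\frac{dY\;\E|\det C(A+\Pi)|}{\det(2\pi b^2Q)^{N/2}}
\exp\Big[-\frac{\tr Q^{-1}Z^TZ}{2b^2}+\frac{N\tr(Q^{-1}R)^2}{4b^2}\Big].\label{KR}
\end{equation}
Here $Z=Y+aM$, $Q=M^TM/N$ and $R=M^TZ/N$. The integral runs over isotropic $Y$ with $q\ge q_0$, and $\E$ is conditioned on (\ref{tap}). Under this conditioning
\begin{equation}
bJ-a=P(bJ'-a)P+W,\qquad W=YM^++(YM^+)^T-(M^+)^TM^TYM^+,\label{cond}
\end{equation}
where $J'$ is an unconditioned copy of $J$, $M^+=(M^TM)^{-1}M^T$ and $P=1-MM^+$. Thus $A$ differs from
\[
B=C^{-1}+a-bJ'
\]
by a matrix of bounded rank and of norm $O(1+\sqrt\rho+\|J'\|)$, where $\rho=N^{-1}\sum_ir_i^2$.

For a rotation invariant law $\mu$ of ${\bf y}$, write $q=\av{L^2}$, $p=\av{rL}$ and $\rho=\av{r^2}$, and define
\begin{equation}
\Phi(\zeta)=\av{\ln\det(1+\zeta C)}-\zeta(1-q)+\frac{\zeta^2}{2\kappa},\qquad
\tilde C=\frac C{1+\zeta C}.
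\end{equation}
By (\ref{ric}), $\Phi'(\zeta)=\zeta\,(\kappa^{-1}-\av{\tr C\tilde C})$. Hence $\Phi$ has a unique minimizer $\zeta\ge0$. It is zero if $x_p\ge0$. Otherwise it is the positive root of
\begin{equation}
\kappa\av{\tr C\tilde C}=1 .\label{branch}
\end{equation}
These are the vector forms of the two Ising branches \cite{BM80,BCG}. On both,
\[
\tau\equiv a-\zeta=\kappa\av{\tr\tilde C},\qquad \kappa\av{\tr\tilde C^2}\le1 .
\]
When we come to the Hessian we will show, using only these two relations, that
\begin{equation}
\limsup\frac1{2N}\ln\E\,|\det C(A+\Pi)|^2\le\frac{a^2}{2\kappa}+\min\Phi\label{det}
\end{equation}
whenever $\mu_N\to\mu$ weakly with bounded second moments.

The exponent in (\ref{KR}) is at most $-\tr Q^{-1}Z^TZ/(4b^2)\le-N\rho/(4b^2)$. We may therefore restrict to bounded $\rho$, which defines a weakly compact set of laws. The functions ${\bf m}{\bf m}^T$ and ${\bf y}{\bf m}^T$ are Lipschitz in ${\bf y}$, so isotropy gives $Q=q/m+o(1)$ and $R=(p+aq)/m+o(1)$. Cover the compact set by small neighborhoods and apply Sanov's theorem in each. This bounds the growth rate of (\ref{KR}) by the supremum, over rotation invariant laws, of
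\begin{equation}
S(\mu)=h(\mu)-\frac m2\ln2\pi s-\frac\rho{2s}+\frac{(p/q-a)^2}{4\kappa}+\min\Phi ,\label{S}
\end{equation}
where $h$ is the differential entropy. The same bound holds with $\mu_N$ and $\mu$ restricted to any closed set.

Two other forms of $S$ will be useful. Put
\[
\tilde r=r+\zeta L,\qquad\Delta=\zeta+\tfrac12(p/q-a),\qquad u=\tilde r-\Delta L,
\]
and let $\tilde\mu$ be the law of $\tilde{\bf y}=\tilde r\,{\bf n}$. Then $\tilde C=\partial{\bf m}/\partial\tilde{\bf y}$, and completing the square gives
\begin{equation}
S=h(\tilde\mu)-\frac m2\ln2\pi s-\frac{\av{u^2}}{2s}-\frac{\tau\Delta}\kappa-\frac{\Delta^2}{2\kappa}.\label{S2}
\end{equation}
Any other value of $\Delta$ makes the right side smaller. If $\Delta\tilde C<1$ almost surely and $\tilde{\bf y}\mapsto u{\bf n}$ is one-to-one, the right side equals
\begin{equation}
-D_{\rm KL}+\big\langle\tr[-\ln(1-\Delta\tilde C)-\Delta\tilde C]\big\rangle-\frac{\Delta^2}{2\kappa}.\label{S3}
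\end{equation}
Here $D_{\rm KL}\ge0$ is the relative entropy of the law of $u{\bf n}$ with respect to the centered Gaussian of variance $s$ per component.

\medskip
To maximize $S$ we need some properties of $L$. Let $j=c_l/c_t$ and $\Xi=2r^2c_l=2rLj$. Differentiating (\ref{ric}) gives
\begin{equation}
rj'=(1-j)(m-1+j)-\Xi,\qquad \Xi'=2L\,[\,m-1-(m-3)j-\Xi\,].\label{ode}
\end{equation}
Near the origin,
\begin{equation}
\frac rL=m+\frac{r^2}{m+2}+O(r^4),\qquad j=1-\frac{2r^2}{m(m+2)}+O(r^4).\label{taylor}
\end{equation}
At a zero of $j'$ with $r>0$ we would have $(rj')'=-2(rL)'j<0$. So $j'$, which starts out negative, never returns to zero. It follows that $j$, $c_t$ and $c_l=jc_t$ are strictly decreasing, with $c_l<c_t<1/m$ for $r>0$.

We also have $\Xi\le(m-1)(1+3j)$. For $m\ge3$, Eq.~(\ref{ode}) gives $\Xi\le m-1$. For $m=2$ it gives $\Xi<2$, so a first point where $\Xi=1+3j$ would have $j<1/3$. At that point
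\[
(1+3j-\Xi)'=\frac{Lj\,(4-6j-6j^2)}{1+3j}>0,
\]
which is impossible at a first zero.

Now define
\[
w_t=-\frac{(m-1)c_t'}{2Lc_l}=\frac{(m-1)(1-j)}{\Xi},\qquad w_l=-\frac{c_l'}{2Lc_l},\qquad
\vartheta_{t,l}=\frac1{1+\zeta c_{t,l}} .
\]
The weights $w_t$ and $w_l$ are positive, and they sum to one by (\ref{ric}). The bound on $\Xi$ gives $w_l\le4j/(1+3j)\le4j/(1+j)^2$. Consequently, for all $\zeta\ge0$,
\begin{equation}
w_t\vartheta_t^2+w_l\vartheta_l^2\le\vartheta_t .\label{key}
\end{equation}
Indeed, with $\xi=\zeta c_t$, this reduces to $w_l(1-j)[2+(1+j)\xi]\le(1+j\xi)^2$. That follows by applying $(x+y)^2\ge4xy$ to $(1+j)(1+j\xi)=(1-j)+j[2+(1+j)\xi]$.

\medskip
We next show that $\sup S>0$ for every $\beta>1$. Given $s>0$ and $\Delta\ge0$, let $u{\bf n}$ be Gaussian with variance $s$, and let $r$ be the positive root of $r-\Delta L(r)=u$. The root is unique because $L$ is concave. It increases to infinity with $\Delta$, and $\Delta C<1$ there.

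The function $s\av{\tr C^2}-q$ is positive at $\Delta=0$ by the Gaussian Poincar\'e inequality, which is strict because ${\bf m}({\bf y})$ is nonlinear. It decreases strictly to $-1$ as $\Delta\to\infty$. It therefore has a unique zero $\Delta(s)>0$, which is continuous in $s$. Along this curve put $\kappa=s/q=1/\av{\tr C^2}$. As $s\to0$ we have $q\le s/m\to0$, so $\kappa\to m$. As $s\to\infty$, $\kappa\to\infty$. Every $\beta>1$ is thus reached. The law so constructed has $x_p=0$, and (\ref{S3}) gives $S\ge\Delta^3\av{\tr C^3}/3>0$.

The supremum is attained. With $z=r+aL$, the inequality $\av{zL}^2\le q\av{z^2}$ gives
\begin{equation}
S\le h(\mu)-\frac m2\ln2\pi s-\frac{\av{z^2}}{4s}+\frac{a^2}{2\kappa}+\Phi(\zeta')\qquad\text{for all }\zeta'\ge0 .\label{rough}
\end{equation}
Taking $\zeta'=0$ and using $h\le\frac m2\ln(2\pi e\rho/m)$, we see that $S\ge0$ implies $\rho=O(q)$. Suppose that $q\to0$ along such laws. We have $-\ln\det C\le m\ln m+O(r^2)$, so the Gaussian bound on the entropy of ${\bf m}$ gives $h(\mu)\le\frac m2\ln(2\pi emq)+o(1)$. Also $\av{z^2}\ge(m+a)^2q$. With $\zeta'=\kappa-m$, Eq.~(\ref{rough}) then gives the contradiction
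\[
\limsup S\le m\big[\ln\beta-\tfrac14(\beta^2-\beta^{-2})\big]<0 .
\]
So $q$ is bounded below on $\{S\ge0\}$, and we take $q_0$ below that bound. The first three terms of (\ref{S}) are minus a relative entropy, and the other terms are continuous at bounded $\rho$. Hence $S$ is upper semicontinuous in $(\mu,\kappa)$, and its maximizers form a nonempty compact set. The bounds are locally uniform in $\beta>1$, so $\max S$ is upper semicontinuous in $\kappa$.

Every maximizer has $\Delta>0$. For if $\Delta\le0$, then (\ref{S3}) applies and gives $S\le\frac12\Delta^2(\av{\tr\tilde C^2}-\kappa^{-1})\le0$.

The entropy is concave. The rest of $S$ is differentiable along line segments of laws, because the minimizer $\zeta$ is unique. A maximizer therefore also maximizes $h$ plus the linearization of the rest, and so is a Gibbs law. Explicitly, $\tilde\mu$ has density proportional to $\exp(\Lambda L^2-u^2/2s)$, with
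\begin{equation}
\av{uL}=q(\Delta+\tau),\qquad\av{u^2}=ms-q\eta\Delta,\qquad\eta\equiv2s(1-\Lambda/\Delta).\label{stat}
\end{equation}
The first equation restates the definition of $\Delta$, and the second comes from the derivative with respect to $q$. When $\zeta=0$, these equations and $q=\av{L^2}$ are the stationarity conditions of (\ref{BM}), and (\ref{S2}) equals (\ref{BM}).

\medskip
We come to the main step. It applies to any maximizer of $S$, and also, with $\zeta=0$, to any saddle point. Write $\tilde c_l=\vartheta_lc_l$ and
\[
K=2s-\eta-\Delta,\qquad v=\tilde c_l\,[u+(2s-\eta)L]=\tilde c_l(\tilde r+KL).
\]
Integration by parts in $\tilde{\bf y}$ gives, for a radial field $\phi\,{\bf n}$,
\begin{equation}
s\av{{\rm div}(\phi\,{\bf n})}=\av{\phi\,(u-\Delta v)}.\label{ibp}
\end{equation}
The choices $\phi=L$ and $\phi=\tilde r$ have divergences $\tr\tilde C$ and $m$. Using (\ref{stat}) and dividing by $\Delta$, we find
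\begin{equation}
\av{Lv}=q,\qquad\av{\tilde rv}=q(\Delta+\tau-\eta),\qquad\av{\tilde r(L-v)}=q(\Delta+\eta).\label{ward}
\end{equation}
At $\zeta=0$ these are the vector counterpart of the Parisi-Rizzo relation \cite{PR}.

The function $\tilde\jmath=\tilde r\tilde c_l/L=1-\vartheta_l(1-j)$ is strictly decreasing and less than one. The first identity reads
\begin{equation}
K\av{\tilde c_lL^2}=\av{L^2(1-\tilde\jmath)},\label{K}
\end{equation}
so $K>0$. Thus $v/L=\tilde\jmath+K\tilde c_l$ is positive and strictly decreasing. Since $\av{L(v-L)}=0$, Chebyshev's covariance inequality gives
\begin{equation}
\av{fL(v-L)}>0\qquad\text{for every strictly decreasing }f(r).\label{cheb}
\end{equation}
The choice $f=-\tilde r/L$ gives $\Delta+\eta>0$, that is, $K<2s$.

Next take $\phi=\tilde r\tilde c_l$ and $\phi=Lc_l$. By (\ref{key}), $\tilde r\vartheta_t=r$ and $\vartheta_t\le\vartheta_l$, their divergences satisfy
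\begin{align*}
{\rm div}(\tilde r\tilde c_l{\bf n})&=\tr\tilde C-2\tilde rL\tilde c_l(w_t\vartheta_t^2+w_l\vartheta_l^2)\ \ge\ \tr\tilde C-2rL\tilde c_l,\\
{\rm div}(Lc_l{\bf n})&=\tr C\tilde C-2L^2c_l(w_t\vartheta_t+w_l\vartheta_l)\ \ge\ \tr C\tilde C-2L^2\tilde c_l .
\end{align*}
On eliminating $u$ in favor of $v$, the right sides of (\ref{ibp}) become
\begin{align*}
\av{\tilde r\tilde c_l(u-\Delta v)}&=q(\Delta+\tau-\eta)-(2s-\eta)\av{\tilde r\tilde c_lL}-\Delta\av{\tilde r\tilde c_lv},\\
\av{Lc_l(u-\Delta v)}&=q+(\zeta-\Delta)\av{c_lLv}-(2s-\eta)\av{c_lL^2}.
\end{align*}
For the first choice we use $s\av{\tr\tilde C}=q\tau$, $\tilde r-r=\zeta L$ and (\ref{K}). For the second we use $c_l-\tilde c_l=\zeta c_l\tilde c_l$ and $v-2s\tilde c_lL\le L$. The results are
\begin{align}
(\Delta-\eta)K\av{\tilde c_lL^2}&\ge2s\zeta\av{\tilde c_lL^2}+\Delta\av{\tilde\jmath L(v-L)},\label{i1}\\
q\,\big(1-\kappa\av{\tr C\tilde C}\big)&\ge(\Delta-\eta-\zeta)\av{c_lL^2}+\Delta\av{c_lL(v-L)},\label{i2}
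\end{align}
with equality in both when $\zeta=0$.

By (\ref{cheb}) and $0<K<2s$, Eq.~(\ref{i1}) gives $\Delta-\eta>\zeta$. The right side of (\ref{i2}) is then positive, so (\ref{branch}) cannot hold. Hence $\zeta=0$ and $x_p>0$. Multiplying (\ref{i2}) by $K$ and inserting (\ref{i1}) now gives
\[
Kq\,x_p=\Delta\av{v(v-L)}=\Delta\av{(v-L)^2},
\]
which proves (B).

Every maximizer of $S$ is thus a saddle point. Conversely, every saddle point has $x_p>0$, so its value is the value of $S$ at its law. Therefore $\Sigma=\max S>0$. At a maximizer, with $\mu$ held fixed, (\ref{S2}) and (\ref{stat}) give
\begin{equation}
\frac{\partial S}{\partial\kappa}=\frac{\Delta(\Delta-\eta)}{2\kappa^2}>0 .
\end{equation}
Being upper semicontinuous, $\Sigma$ attains a maximum on any compact interval of $\kappa>m$. This inequality shows that it can do so only at the right endpoint. So $\Sigma$ increases strictly with $\beta$.

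\medskip
The same identities determine the behavior near $T_c$. Equations (\ref{K}) and (\ref{i1}) give $\eta\av{L^2(1-j)}=\Delta\av{Lv(1-j)}$, so $0<\eta<\Delta$. The Cauchy-Schwarz inequality applied to (\ref{stat}) then gives $\Delta<b-a<s$, while (\ref{i2}) gives $x_p\le\Delta/m$. Together these imply
\[
\kappa\av{\tr C(m^{-1}-C)}<\beta-1 .
\]
Since $\rho$ is bounded at maximizers, $r\to0$ in probability as $t\to0$. Hence $s$, $\Delta$ and $\Lambda$ tend to zero, and ${\bf y}/\sqrt s$ tends to a standard Gaussian, with all moments.

Under the weight $L^2d\mu/q$ we then have ${\rm Var}(r^2)\sim2(m+2)s^2$. Under the same weight, Eq.~(\ref{ward}) says $\Delta+\eta=-{\rm Cov}(r/L,v/L)$, and (\ref{sum}) says $x_p=\Delta\,{\rm Var}(v/L)/K$. Equations (\ref{taylor}), (\ref{K}) and (\ref{i1}) give $\Delta-\eta=O(s\Delta)$. Using (\ref{taylor}) again,
\[
\Delta\sim\frac{2s^2}{m(m+2)},\qquad K\sim2s,\qquad x_p\sim\frac{8s^3}{m^3(m+2)^2}.
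\]
By definition $x_p=1-\beta^2[1-2q+O(q^2)]$, so $q\sim t$ and $s\sim mt$.

The law of $u{\bf n}$ has density proportional to $e^{\Lambda L^2}/\det(1-\Delta C)$ relative to the Gaussian. By (\ref{ric}) and $\Lambda-\Delta=O(t^3)$, the logarithm of this density is a constant plus $O(t^4u^2/s)$. Thus $D_{\rm KL}=O(t^8)$, and (\ref{S3}) becomes
\[
\Sigma=\tfrac13\Delta^3\av{\tr C^3}-\frac{\Delta^2x_p}{2\kappa}+O(t^8)\sim\frac{\Delta^3}{3m^2}.
\]
This proves (D).

\medskip
It remains to analyze the Hessian. Let $\mu_N\to\mu$ weakly, with $\rho$ bounded and $\mu$ rotation invariant. We use the Fock space model of free probability \cite{VDN}. On ${\cal F}=\bigoplus_{n\ge1}L^2(\mu)^{\otimes n}\otimes\mathbb R^m$, let matrix functions $f({\bf y})$ act on the first factor and on $\mathbb R^m$, and let $\ell\psi=1\otimes\psi$. Then $\ell^*f\ell=\av f$, and $\ell^*$ annihilates the first summand ${\cal F}_1$.

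Consider a polynomial in $J'$ and in bounded continuous functions of the ${\bf y}_i$. Its mean is block diagonal, and by Wick's theorem only planar pairings survive as $N\to\infty$. The rule $\ell^*f\ell=\av f$ sums these pairings. The limiting block is therefore the function of ${\bf y}$ obtained by replacing $J'$ with $\ell+\ell^*$ and compressing to ${\cal F}_1$. By Gaussian concentration, this function also gives the limit of matrix elements between deterministic unit vectors. Its average trace is the limit of $N^{-1}{\rm Tr}$, which we denote by ${\rm Tr}_\infty$.

Since $b^2\av{\tilde C}=\tau$, the limit of $G_N=\tilde C^{1/2}B\tilde C^{1/2}$ factorizes, as in Lehner's computation of free norms \cite{Lehner}:
\begin{equation}
G=(1-U^*)(1-U),\qquad U=b\,\tilde C^{1/2}\ell\,\tilde C^{1/2},\qquad U^*U=\tau\tilde C .\label{fac}
\end{equation}
The spectral radius of $U$ is at most $\|b\tilde C\ell\|=(\kappa\av{\tr\tilde C^2})^{1/2}\le1$. For $0\le\sigma<1$ the operator $G_\sigma=(1-\sigma U^*)(1-\sigma U)$ is therefore invertible. Because $U^*$ annihilates ${\cal F}_1$, the compressions of $G_\sigma^{-1}$ and $G_\sigma^{-1}(U+U^*)$ are $1$ and $\sigma\tau\tilde C$. It follows that $\partial_\sigma{\rm Tr}_\infty\ln G_\sigma=\sigma\tau^2/\kappa$, and so
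\begin{equation}
{\rm Tr}_\infty\ln G_\sigma=\frac{\sigma^2\tau^2}{2\kappa},\qquad
{\rm Tr}_\infty\ln(G+\epsilon)\le\frac{\tau^2}{2\kappa}+m\epsilon .\label{logdet}
\end{equation}
The inequality comes from bounding the concave function ${\rm Tr}_\infty\ln$ by its tangent at $G_\sigma$ and letting $\sigma\to1$.

We can now prove (\ref{det}). We have $\det C(A+\Pi)=\det(1+\zeta C)\det(G_N+\Gamma)$, where $\Gamma$ has rank at most a constant $n_0$. By interlacing of singular values,
\[
|\det(G_N+\Gamma)|\le(\|G_N+\Gamma\|/\epsilon)^{n_0}\det(|G_N|+\epsilon).
\]
As a function of the standard Gaussians in $J'$, the logarithm of the last determinant has Lipschitz constant $O(1/\epsilon)$. Its exponential moments are thus governed by its mean, as in Refs.~\cite{FMM,BBM}. Equation (\ref{det}) follows from (\ref{logdet}) on letting $N\to\infty$ and then $\epsilon\to0$.

\medskip
From here on suppose that $\mu$ has a positive density and $x_p>0$, as every maximizer does. Then $\zeta=0$. To locate the band we use the Sudakov-Fernique inequality, which was applied to an Ising TAP Hessian in Ref.~\cite{CFM}.

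For an $N\times m$ matrix $V$ of unit Frobenius norm, put $H=(V^TV)^{1/2}$ and $X=VH$. Then $|X|\equiv(XX^T)^{1/2}=VV^T$. The Araki-Yamagami inequality \cite{AY} states that $\||X|-|X'|\|_2\le\sqrt2\,\|X-X'\|_2$. Hence the increments of the Gaussian process $(V,J'V)$ have no larger variance than those of $2N^{-1/2}(g,X)$, where $g$ is a standard Gaussian $N\times m$ matrix. Comparing the two processes and completing the square in $V$ gives, for $0<\alpha<m$,
\[
\E\lambda_{\min}(B)\ge a+\alpha-\frac{b^2}N\,\E\max_{\tr H^2=1}\big(gH,(C^{-1}-\alpha)^{-1}gH\big).
\]
By the law of large numbers and isotropy, the subtracted term tends to
\[
\kappa\av{\tr C(1-\alpha C)^{-1}}\le a+\frac{\alpha(1-x_p)}{1-\alpha/m}.
\]
Choose $1-\alpha/m=\sqrt{1-x_p}$. Gaussian concentration then gives, for each $\epsilon>0$,
\begin{equation}
\lambda_{\min}(B)\ge m\big(1-\sqrt{1-x_p}\big)^2-\epsilon\label{gap}
\end{equation}
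outside an event of exponentially small probability. All but a bounded number of eigenvalues of $A$ obey the same bound. Together with (\ref{sum}), this establishes the gap seen by YM.

\medskip
We now find the remaining eigenvalues. By (\ref{cond}), the range of $A-B$ lies in the span of $M\Omega$, $Y\Omega$ and $\hat JM\Omega$, where $\hat J=bJ'-a$ and $\Omega$ is any $m\times m$ matrix. The eigenvalues of $B^{-1/2}AB^{-1/2}$ other than one are therefore determined by finitely many matrix elements.

By (\ref{gap}) and $B\ge C^{-1}-b\|J'\|$, the spectrum of $G_N$ lies with high probability in a fixed compact subset of $(0,\infty)$. So $G_N^{-1}$ can be approximated by polynomials in $G_N$, and the matrix elements converge to their values on ${\cal F}$. By (\ref{fac}), the limits between deterministic vectors are
\[
B^{-1}\to C,\qquad B^{-1}\hat J\to0,\qquad\hat JB^{-1}\hat J\to a,\qquad\hat J\to-a .
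\]
The resulting matrix elements are averages of functions of at most linear growth, so they are continuous in $\mu$. Fixed deviations from them have exponentially small probability, by Gaussian concentration on the convex set where (\ref{gap}) holds and $\|J'\|\le3$.

On ${\cal F}$, the operators $1-P$ and $W_1=W+2\kappa\,{\bf m}({\bf m},\cdot\,)$ act within ${\cal F}_1$. The limiting Hessian is then
\begin{equation}
C^{-1}+aP-b(\ell P+P\ell^*)-W_1=(1-bC\ell P)^*\,(C^{-1}-W_1)\,(1-bC\ell P).\label{cong}
\end{equation}
Since $\|bC\ell\|^2=1-x_p<1$, the outer factors are invertible. The numbers of null and negative directions are thus those of the single-site form $C^{-1}-W_1$.

The range of $W_1$ lies in the span of the fields $\phi(r)\Omega{\bf n}$, so only the compression of $C$ to this span matters. The span splits into three sectors, in which $\Omega$ is antisymmetric, traceless symmetric, or a multiple of the identity. The average over the sphere
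\[
\overline{({\bf n}\cdot\Omega{\bf n})^2}=\frac{(\tr\Omega)^2+\tr\Omega^2+\tr\Omega\Omega^T}{m(m+2)}
\]
shows that $C$ does not mix the sectors. It acts in them as $c_\theta=(1-\theta)c_t+\theta c_l$, with $\theta=0$, $2/(m+2)$ and $1$ respectively. For each $\Omega$ in an orthogonal basis of a sector, the form is proportional to
\begin{equation}
F_\theta(\phi)=\Big\langle\frac{\phi^2}{c_\theta}\Big\rangle-\frac2q\av{r\phi}\av{L\phi}
+\Big(\frac p{q^2}-2\kappa\,\delta_{\theta,1}\Big)\av{L\phi}^2 .\label{form}
\end{equation}
Each $F_\theta$ is positive definite on the hyperplane $\av{L\phi}=0$. If it has a null vector outside that hyperplane, it is positive semidefinite with a one-dimensional kernel.

In the antisymmetric sector $\phi=L$ is such a null vector, because $L/c_t=r$. This gives the $k$ Goldstone modes familiar from noncollinear order \cite{HS}. In the traceless sector $c_\theta<c_t$, so $F_\theta>F_0\ge0$ and there is no null or negative direction. These two facts hold for every $\mu$.

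In the scalar sector, at a saddle point, (\ref{ward}) shows that half the gradient of $F_1$ at $\phi=v$ is
\[
r+KL-r-\frac{\av{rv}}qL+\Big(\frac pq-2s\Big)L=(K+\Delta+\eta-2s)L=0 .
\]
Since $\av{Lv}=q\ne0$, this sector has exactly one null direction and no negative one.

Thus, when $\mu_N$ tends to a maximizer, exactly $k+1$ eigenvalues of $B^{-1/2}AB^{-1/2}$ tend to zero. The others stay above a positive constant, which is uniform over the compact set of maximizers. The same holds for $A$ by the min-max principle, since $B$ obeys (\ref{gap}) and $\|A-B\|$ is bounded. The conditional probability that the spectrum violates (C) is exponentially small. By the Cauchy-Schwarz inequality and (\ref{det}), such solutions contribute to (\ref{KR}) at a rate strictly below $\Sigma$. So do all solutions with $\mu_N$ outside a neighborhood of the maximizers.

\medskip
To finish (A) and (C) we need the matching lower bound on (\ref{KR}). The null mode $v$ could make the determinant small, so we move slightly away from a maximizer $\mu$. Put $A_n=\av{c_lL^{2-n}r^n}$. The determinant of $F_1$ relative to $\av{\phi^2/c_l}$ is ${\cal D}/q^2$, where
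\[
{\cal D}=(q-A_1)^2-A_0(A_2-p+2\kappa q^2).
\]
So $F_1$ is positive definite if ${\cal D}>0$, and is nondegenerate of index one if ${\cal D}<0$. At $\mu$ we have ${\cal D}=0$. The functional derivative of ${\cal D}$ with respect to $\mu$ grows like $A_0r$ at large $r$, so it is not constant. Multiplying the density of $\mu$ by radial functions uniformly close to one, we therefore obtain laws $\mu'$ with either sign of ${\cal D}$, with $x_p>0$, and with $S(\mu')$ arbitrarily close to $\Sigma$.

Restrict (\ref{KR}) to typical samples of $N$ independent fields drawn from $\mu'$. They fill a volume $e^{Nh(\mu')+o(N)}$. They are isotropic, because their empirical laws converge in Wasserstein distance at a power rate \cite{FG}. With conditional probability tending to one, $A$ has $k$ exact zeros, its other eigenvalues are bounded away from zero, and its index is zero or one according to the sign of ${\cal D}$. Then $B(A+\Pi)^{-1}$ is the identity plus a matrix of bounded rank and norm, so $|\det(A+\Pi)|/\det B$ is bounded below. By (\ref{logdet}), whose first formula now holds at $\sigma=1$, we have $N^{-1}\ln\det CB\to a^2/2\kappa$. Solutions of the chosen index therefore have annealed complexity at least $S(\mu')$. This completes the proofs of (A) and (C).

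\medskip
In summary, the dominant isotropic TAP states of a vector spin glass have a gapped band at every $0<T<T_c$. They have $m(m-1)/2$ rotational null modes and exactly one further soft mode, whose sign distinguishes minima from index-one saddles. Solutions of higher index are exponentially rarer. These statements concern the annealed count, summed over free energies. The lower bound $\Sigma$ also holds for the count of all solutions, but we have not proved that anisotropic solutions are subdominant, or that the quenched complexity equals the annealed one.

\end{document}
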